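\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{On replica symmetry for upper tails of irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a graph $H$ and $0<p<r<1$, and condition $\cG(n,p)$ to contain at least as many copies of $H$ as a typical $\cG(n,r)$. Does the result resemble $\cG(n,r)$? Lubetzky and Zhao answered this for regular $H$ and left the irregular case open.

We attach to the degree sequence of $H$ an explicit curve $p=p_H(r)$, to the left of which symmetry is always broken. For every $H$ we show that this curve is the exact phase boundary when $r\le 1/10$ and when $r$ is close to $1$; this determines the whole phase diagram for small $p$. The curve is the entire boundary for paths and for nearly regular graphs, a class containing almost all graphs. For stars and complete bipartite graphs it locates the first transition at every $p$. The natural guess that it is always the boundary is false: it fails for stars with at least $16$ leaves, and two graphs with the same degree sequence can have different phase diagrams.
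\end{abstract}

\maketitle

\section{Introduction}

Chatterjee and Varadhan~\cite{CV} posed the following question about the random graph $\cG(n,p)$ in the case of triangles.
\begin{quote}
Let $H$ be a fixed graph and let $0<p<r<1$. Given that $\cG(n,p)$ has at least as many copies of $H$ as one expects in $\cG(n,r)$, must it look like $\cG(n,r)$?
\end{quote}
Lubetzky and Zhao~\cite{LZ} found the complete answer for regular $H$, and listed the phase boundary for irregular graphs among their open problems~\cite[\S7]{LZ}. We determine that boundary in a range of parameters for every graph, and for all parameters for a large class of graphs. We also show that no formula in terms of the degrees can describe it in general.

\subsection{Subgraph densities}

Throughout, $H$ has $e(H)$ edges, degrees $d_v$, minimum degree $\delta\ge1$ and maximum degree $\Delta\ge2$. We write $d_*$ for its smallest degree exceeding $1$. Let $t(H,G)$ be the fraction of maps $V(H)\to V(G)$ that are homomorphisms, and put
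\[
h_p(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p},\qquad
\delta_\square(G,s)=\max_{A,B\subset V(G)}\frac{\big|e_G(A,B)-s|A||B|\big|}{|V(G)|^2},
\]
where $e_G(A,B)$ counts adjacent pairs in $A\times B$. Let $G_n\sim\cG(n,p)$ and let $\mathcal E_n$ be the event $t(H,G_n)\ge r^{e(H)}$. We call $(p,r)$ \emph{replica symmetric} if
\[
\lim_{n\to\infty}\tbinom n2^{-1}\log\P(\mathcal E_n)=-h_p(r)
\quad\text{and}\quad
\P\big(\delta_\square(G_n,r)<\eps\mid\mathcal E_n\big)\ge1-e^{-Cn^2}
\]
for every $\eps>0$, some $C=C(H,p,r,\eps)>0$ and all large $n$. We call it \emph{symmetry breaking} if
\[
\lim_{n\to\infty}\tbinom n2^{-1}\log\P(\mathcal E_n)>-h_p(r)
\quad\text{and}\quad
\P\big(\inf_s\delta_\square(G_n,s)>\eps\mid\mathcal E_n\big)\ge1-e^{-Cn^2}
\]
for some $\eps,C>0$ and all large $n$.

For $d$-regular $H$, the main theorem of~\cite{LZ} says that $(p,r)$ is replica symmetric if $(r^d,h_p(r))$ is on the convex minorant of $x\mapsto h_p(x^{1/d})$, and symmetry breaking otherwise. For irregular $H$ the same argument with $d=\Delta$ gives a sufficient condition for symmetry, but no matching construction. Recently Lim, Im, Kim, Nam and Yang~\cite{LIKNY} identified the conditioned graph just across the boundary, again for regular $H$. Irregular graphs have been studied extensively when $p\to0$ (see~\cite{BGLZ,CHMS}). There a leading role is played by a \emph{hub}, a small set of vertices of atypical degree.

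Hubs also suggest a candidate for the boundary when $p$ is fixed. Define
\[
P_H(u)=\frac1{2e(H)}\sum_{v\in V(H)}\big(u^{d_v}-1\big).
\]
Start from density $r$, join a tiny set of vertices to the others with density $x$, and adjust the remaining density to keep the count of $H$ unchanged. To first order, no such move saves entropy exactly when
\begin{equation}\label{eq:hub}
h_p(x)\ge h_p(r)+r\,h_p'(r)\,P_H(x/r)\qquad\text{for all }x\in[0,1].
\end{equation}
For regular $H$ this is the convex minorant condition of~\cite{LZ}. Since
\begin{equation}\label{eq:bregman}
h_p(x)=h_p(r)+h_p'(r)(x-r)+h_r(x),
\end{equation}
condition~\eqref{eq:hub} is equivalent to $p\ge p_H(r)$, where $p_H(r)\in(0,r)$ is defined by
\begin{equation}\label{eq:pH}
\log\frac{r\,(1-p_H(r))}{(1-r)\,p_H(r)}=\inf_{x\in[0,1]\setminus\{r\}}\frac{h_r(x)}{rP_H(x/r)-(x-r)}.
\end{equation}
This one-variable problem goes back to Kenyon, Radin, Ren and Sadun~\cite{KRRS}. They showed that it governs entropy maximizers with given edge density when the $H$-density is just above its Erd\H{o}s--R\'enyi value. Our main result says when it also solves the global problem.

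\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that the following holds for every graph $H$ with $\Delta\ge2$ and all $0<p<r<1$.
\begin{enumerate}[(i)]
\item If $p<p_H(r)$, then $(p,r)$ is symmetry breaking.
\item If $p\ge p_H(r)$, then $(p,r)$ is replica symmetric provided at least one of the following holds:
\begin{enumerate}[(a)]
\item $r\le1/10$ or $r^{d_*-1}\le1/30$;
\item $r\ge1-(5\Delta)^{-5}$;
\item $\Delta\le2\delta$ and $\sum_{vw\in E(H)}|d_v-d_w|\le c_0\,\delta\,e(H)$;
\item $\Delta=2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Cases (c) and (d) give the complete phase diagram. Our $c_0$ is very small, but (c) covers all regular graphs, large square grids, and all but a vanishing fraction of the graphs on $N$ vertices as $N\to\infty$. In case (d) the boundary has a closed form (Lemma~\ref{lem:two}). For the path with $\ell\ge2$ edges it is
\begin{equation}\label{eq:path}
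p_H(r)=\Big[1+(r^{-1}-1)^{\frac{\ell-1+2r}{(\ell-1)(1-2r)}}\Big]^{-1},
\end{equation}
extended continuously to $r=1/2$.

Cases (a) and (b) apply to every graph. Taking $x=0$ in~\eqref{eq:pH} shows that $p_H$ is bounded away from $0$ on $[1/10,\,1-(5\Delta)^{-5}]$, so they have the following consequence.

\begin{corollary}
For every graph $H$ with $\Delta\ge2$ there is $p_0>0$ such that, for all $p\le p_0$ and all $r\in(p,1)$, the pair $(p,r)$ is replica symmetric if $p\ge p_H(r)$ and symmetry breaking otherwise.
\end{corollary}

\subsection{Stars and complete bipartite graphs}

It is tempting to conjecture that Part~(ii) of Theorem~\ref{thm:main} needs no side condition. This is false.

\begin{theorem}\label{thm:star}
Let $k\ge16$ and $r=1-1/k$.
\begin{enumerate}[(i)]
\item For $H=K_{1,k}$, the pair $(p,r)$ is symmetry breaking for all $p$ in a neighborhood of $p_H(r)$.
\item There are two graphs with the same degree sequence, and a value of $p$, such that $(p,r)$ is symmetry breaking for one graph and replica symmetric for the other.
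\end{enumerate}
\end{theorem}

In particular, the threshold in case (b) must depend on $\Delta$. Even for stars, however, the curve $p_H$ correctly predicts whether symmetry is ever broken at a given $p$, and where this first happens as $r$ increases.

\begin{theorem}\label{thm:bireg}
Suppose every edge of $H$ joins a vertex of degree $a$ to one of degree $b$, as in $K_{a,b}$. If $\sup_{s\le r}p_H(s)<p<r<1$, then $(p,r)$ is replica symmetric. Moreover, for every $p\in(0,1)$,
\[
\inf\{r:(p,r)\text{ is symmetry breaking}\}=\inf\{r:p<p_H(r)\},
\]
and either set is empty if and only if the other is.
\end{theorem}

\subsection{Homomorphism inequalities}

The proof in~\cite{LZ} rests on Finner's generalization of H\"older's inequality~\cite{Fin}. For irregular $H$ the resulting bound overestimates the effect of a hub already at first order, because it treats both ends of an edge as having the larger degree. Our main tool removes this loss wherever the kernel exceeds $1$. (The notation is recalled in \S\ref{sec:CV}.)

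\begin{theorem}\label{thm:ineq}
For every graph $H$ and every bounded symmetric measurable $U\colon[0,1]^2\to[0,\infty)$,
\[
\log t(H,U)\le\frac12\sum_{v\in V(H)}\int_{\{U\ge1\}}\big(U^{d_v}-1\big)
+\sum_{vw\in E(H)}\int_{\{U<1\}}\frac{U^{\max\{d_v,d_w\}}-1}{\max\{d_v,d_w\}}.
\]
\end{theorem}

\subsection{Organization}
Section~\ref{sec:CV} sets up the variational problem. Section~\ref{sec:ineq} proves Theorem~\ref{thm:ineq} and two companion inequalities. Theorem~\ref{thm:main} is proved in \S\ref{sec:phase}, and Theorems~\ref{thm:star} and~\ref{thm:bireg} in \S\ref{sec:stars}. What remains unknown is discussed in \S\ref{sec:open}. One-variable estimates are collected in the appendix.

\section{Graphons and the variational problem}\label{sec:CV}

A \emph{kernel} is a bounded symmetric measurable function $U\colon[0,1]^2\to[0,\infty)$, and a \emph{graphon} is a kernel with values in $[0,1]$. Kernels equal almost everywhere are identified. We set
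\[
t(H,U)=\int\prod_{vw\in E(H)}U(x_v,x_w)\prod_vdx_v.
\]

\begin{theorem}[\cite{CV}; see {\cite[Theorem~2.7]{LZ}}]\label{thm:CV}
For $0<p<r<1$,
\[
\lim_{n\to\infty}\tbinom n2^{-1}\log\P(\mathcal E_n)
=-\min\Big\{\int h_p(W):W\text{ a graphon},\ t(H,W)\ge r^{e(H)}\Big\}.
\]
The set of minimizers is nonempty and compact in the cut metric. For each $\eps>0$ there is $C>0$ such that, for large $n$ and conditionally on $\mathcal E_n$, the graph $G_n$ is within cut distance $\eps$ of this set with probability at least $1-e^{-Cn^2}$.
\end{theorem}

No constant other than $r$ can be a minimizer. Hence $(p,r)$ is replica symmetric if $r$ is the only minimizer. By compactness, it is symmetry breaking if $r$ is not a minimizer.

We rescale by writing $U=W/r$. For $u\in[0,1/r]$ let
\[
\beta=\frac1{rh_p'(r)},\qquad R(u)=h_r(ru),\qquad
\phi(u)=\beta\big(h_p(ru)-h_p(r)\big)=u-1+\beta R(u).
\]
Here $R\ge0$, with equality only at $u=1$, and
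\[
R''(u)=\frac r{u(1-ru)}.
\]
Call a kernel $U\le1/r$ a \emph{competitor} if $t(H,U)\ge1$ and $\int\phi(U)\le0$. Then $(p,r)$ is replica symmetric if $U\equiv1$ is the only competitor, and symmetry breaking if some competitor has $\int\phi(U)<0$.

From now on, $\E$ and $\Pr$ refer to a uniformly random edge of $H$. Its endpoints have degrees $a\le b$, and $D$ is the degree of a uniformly chosen endpoint. Let
\[
\psi_j(u)=\frac{u^j-1}j,\qquad P_{a,b}=\tfrac12(\psi_a+\psi_b),\qquad K=\E(D-1).
\]
Note that $\psi_j(u)$ increases with $j$ and that $\psi_j(u)\ge\log u$. We have $P:=P_H=\E\psi_D=\E P_{a,b}$. Finally, set
\[
Q(u)=P(u)-(u-1),\qquad\Gamma=\phi-P=\beta R-Q.
\]
Condition~\eqref{eq:hub} says precisely that $\Gamma\ge0$ on $[0,1/r]$.

\section{Inequalities for irregular graphs}\label{sec:ineq}

For $1\le a\le b$, let $\norm U_{b,a}$ be the $L^b$ norm of the function $x\mapsto\norm{U(x,\cdot)}_a$. Thus
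\begin{equation}\label{eq:rho}
\norm U_{b,a}^b=\int\rho^k,\qquad\text{where }k=b/a\text{ and }\rho(x)=\int U(x,y)^a\,dy.
\end{equation}
The first lemma is Finner's induction~\cite{Fin}, carried out in a suitable order. For a related edge-by-edge bound on triangle-free graphs, see Sah, Sawhney, Stoner and Zhao~\cite{SSSZ}.

\begin{lemma}\label{lem:holder}
Every kernel satisfies $\frac1{e(H)}\log t(H,U)\le\E\log\norm U_{b,a}$.
\end{lemma}

\begin{proof}
Integrate out the variables $x_v$ in order of nondecreasing degree, each time using H\"older's inequality with all exponents equal to $d_v$. When $v$ is reached, exactly $d_v$ factors depend on $x_v$, one for each neighbor $w$. If $w$ has not been reached, the factor is $U(x_v,x_w)$, and it becomes $\norm{U(x_w,\cdot)}_{d_v}$. Otherwise $d_w\le d_v$ and the factor is $\norm{U(x_v,\cdot)}_{d_w}$, which becomes $\norm U_{d_v,d_w}$.
\end{proof}

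Since $\norm U_{b,a}\le\norm U_b\le\norm U_\Delta$, every competitor satisfies
\begin{equation}\label{eq:comp}
\E\log\norm U_{b,a}\ge0\qquad\text{and}\qquad\int U^\Delta\ge1.
\end{equation}

The next lemma turns a family of inequalities like~\eqref{eq:hub} into an inequality for all kernels. We optimize vertex weights, in the spirit of Motzkin and Straus~\cite{MS}, and then examine the heaviest row.

\begin{lemma}\label{lem:row}
Fix $1\le a\le b$ and $L>0$. Let $f\colon[0,L]\to\R$ be continuous, and let $F\colon\R\to\R$ be a nondecreasing $C^1$ function with $F(\sigma)=\sigma$ for $\sigma\ge0$. Suppose that
\begin{equation}\label{eq:family}
f(u)\ge F(\sigma)+F'(\sigma)\,P_{a,b}(ue^{-\sigma})\qquad\text{for all }u\in[0,L]\text{ and }\sigma\le0.
\end{equation}
Then $\int f(U)\ge F(\log\norm U_{b,a})$ for every nonzero kernel $U\le L$.
\end{lemma}

\begin{proof}
By bounded convergence it suffices to treat step functions with positive values $U_{jl}$ and step lengths $w_j$. Let $k=b/a$ and define
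\[
\rho_j=\sum_lw_lU_{jl}^a,\qquad T=\sum_jw_j\rho_j^k,\qquad\sigma=\frac1b\log T,\qquad I=\sum_{j,l}w_jw_lf(U_{jl}).
\]
We must show that $I\ge F(\sigma)$. Keeping the values $U_{jl}$ fixed, we may assume that $w$ minimizes $I-F(\sigma)$ among probability vectors.

Choose $i$ in the support of $w$ with $\rho_i$ maximal, so that $\rho_i^k\ge T$. Let $g_j=U_{ij}$ and $I_i=\sum_jw_jf(g_j)$. With norms taken with respect to $w$, put
\[
y=e^{-\sigma}\norm g_a,\qquad z=e^{-\sigma}\norm g_b,\qquad
S=\sum_jw_jP_{a,b}(g_je^{-\sigma})=\tfrac12\big(\psi_a(y)+\psi_b(z)\big).
\]
Then $y^b=\rho_i^k/T$, so $1\le y\le z$.

Let $\mathbf e_i$ be the $i$th unit vector. The vector $w+\tau(\mathbf e_i-w)$ is a probability vector for all small $\tau$ of either sign. Differentiating at $\tau=0$ gives $\dot I=2(I_i-I)$ and $\dot\rho_j=g_j^a-\rho_j$. Therefore
\[
\dot\sigma=\frac1b\Big(\frac{\rho_i^k}T-1\Big)+\frac1a\Big(\frac1T\sum_jw_jg_j^a\rho_j^{k-1}-1\Big)
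\le\psi_b(y)+\psi_a(z)\le2S.
\]
The first inequality is H\"older's, in the form $\sum_jw_jg_j^a\rho_j^{k-1}\le\norm g_b^a\,T^{1-1/k}$. The second holds because $\psi_b-\psi_a$ is nondecreasing on $[1,\infty)$. By minimality $\dot I=F'(\sigma)\dot\sigma$, and so
\[
I\ge I_i-F'(\sigma)S.
\]
If $\sigma\le0$, averaging~\eqref{eq:family} over the row gives $I_i\ge F(\sigma)+F'(\sigma)S$, and we are done. If $\sigma>0$, we use~\eqref{eq:family} at $0$, which reads $f\ge P_{a,b}$. For $x\ge1$ we have $\psi_j(xe^\sigma)-\psi_j(x)=x^j\psi_j(e^\sigma)\ge\sigma$. Hence
\[
I_i\ge\tfrac12\big(\psi_a(ye^\sigma)+\psi_b(ze^\sigma)\big)\ge\sigma+S=F(\sigma)+F'(\sigma)S.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:ineq}}}]
Fix $a\le b$. Let $f=\psi_b$ on $[0,1]$ and $f=P_{a,b}$ on $[1,\infty)$, and let $F(\sigma)=\psi_b(e^\sigma)$ for $\sigma\le0$. Write $s=e^\sigma\le1$. Since $s^b\psi_b(u/s)=\psi_b(u)-\psi_b(s)$, the right side of~\eqref{eq:family} equals
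\[
\tfrac12\psi_b(u)+\tfrac12\Lambda(u),\qquad\text{where }\Lambda(u)=\psi_b(s)+s^b\psi_a(u/s).
\]
As $\psi_a\le\psi_b$, we have $\Lambda(u)\le\psi_b(u)$ for all $u$, and in particular $\Lambda(1)\le0$. For $u\ge1$ it follows that $\Lambda(u)=\Lambda(1)+s^{b-a}\psi_a(u)\le\psi_a(u)$. Thus~\eqref{eq:family} holds.

Since $F(\sigma)\ge\sigma$, Lemma~\ref{lem:row} yields $\log\norm U_{b,a}\le\int f(U)$. Now sum over the edges using Lemma~\ref{lem:holder}.
\end{proof}

We also need two bounds that are correct to first order on both sides of $1$.

\begin{lemma}\label{lem:quad}
Let $1\le a\le b$, let $U$ be a kernel, and let $k,\rho$ be as in~\eqref{eq:rho}. Then
\begin{equation}\label{eq:quad1}
\log\norm U_{b,a}\le\int P_{a,b}(U)+\frac{b-a}{2ab}\Big(\int|\rho^k-1|\Big)^2.
\end{equation}
If $b\le2a$, then also
\begin{equation}\label{eq:quad2}
\log\norm U_{b,a}\le\int P_{a,b}(U)+\frac{b-a}{2ab}\Big(1-\int U^a\Big)_+^2.
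\end{equation}
\end{lemma}

\begin{proof}
Let $V=U^a$, $M=\int V$, $N=\int V^k$ and $T=\int\rho^k$. After multiplication by $2b$, each claim takes the form
\begin{equation}\label{eq:form}
2\log T\le(N-1)+k(M-1)+(k-1)\Theta^2,
\end{equation}
with $\Theta=\int|\rho^k-1|$ in the first and $\Theta=(1-M)_+$ in the second. This is clear for $k=1$, so let $k>1$ and $k'=k/(k-1)$.

For $s,t\ge0$ we have
\[
(s+t-1)_+^{k'}\le s^{k'}+t^{k'}-1+|s^{k'}-1|\,|t^{k'}-1|.
\]
Indeed, if $1$ lies between $s$ and $t$ this follows from convexity, and otherwise from $(s+t-1)_+\le st$. Apply Young's inequality $V^k\ge kVS-(k-1)S_+^{k'}$ with $S(x,y)=\rho(x)^{k-1}+\rho(y)^{k-1}-1$ and integrate:
\[
N\ge k(2T-M)-(k-1)\Big(2T-1+\Big(\int|\rho^k-1|\Big)^2\Big).
\]
Rearranging and using $\log T\le T-1$ proves~\eqref{eq:quad1}.

For~\eqref{eq:quad2} we use the tensorization inequality of Lata{\l}a and Oleszkiewicz~\cite{LO}. It states that for $1\le k\le2$ and $V\ge0$ on a product space, $\int V^k-(\int V)^k$ is at most the sum, over the coordinates, of the average of the same quantity computed in that coordinate alone. Here this reads $N-M^k\le2(N-T)$, that is, $T\le\frac12(N+M^k)$.

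If $M\le1$, then $M^k\le(2-k)M+(k-1)M^2=1+k(M-1)+(k-1)(1-M)^2$, and~\eqref{eq:form} follows from $\log T\le T-1$. If $M\ge1$, then $N\ge M^k\ge1$, and concavity of the logarithm gives
\[
2\log\frac{N+M^k}2\le2\log M^k+(N-M^k)\le k\log M+(N-1)\le k(M-1)+(N-1).\qedhere
\]
\end{proof}

\section{The phase diagram for subgraph densities}\label{sec:phase}

\subsection{Symmetry breaking}

The construction is a variant of the one in~\cite[Lemma~3.4]{LZ}.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}(i)}}]
Choose $u\in[0,1/r]$ and $\lambda\in\R$ with $\phi(u)<\lambda<P(u)$. Let $U_\eps(x,y)=u$ if $\min\{x,y\}\le\eps$, and $U_\eps(x,y)=1-2\lambda\eps$ otherwise. Maps sending two or more vertices of $H$ into $[0,\eps]$ have measure $O(\eps^2)$, and $\phi'(1)=1$. Hence
\[
t(H,U_\eps)=1+2e(H)\big(P(u)-\lambda\big)\eps+O(\eps^2),\qquad
\int\phi(U_\eps)=2\big(\phi(u)-\lambda\big)\eps+O(\eps^2).
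\]
For small $\eps$ this is a competitor with $\int\phi(U_\eps)<0$.
\end{proof}

\subsection{Replica symmetry}

Assume now that $\Gamma\ge0$, and let $U$ be a competitor. We show in each of the four cases that $U\equiv1$. Write $M_j=\int U^j$ and $\eta=\int(U-1)_+$. We will use repeatedly that
\begin{equation}\label{eq:split}
\int\Gamma(U)+\int P(U)\le0.
\end{equation}
If $r^\Delta\ge1/2$, then $U^\Delta\le2$, so~\eqref{eq:comp} gives
\begin{equation}\label{eq:eta}
\int(1-U^\Delta)_+\le\int(U^\Delta-1)_+\le2\Delta\eta.
\end{equation}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}(ii)}}]
\emph{Case (a).} By Lemma~\ref{lem:low} we have $\phi>\E\psi_b$ on $[0,1)$, and by assumption $\phi\ge P$ on $[1,1/r]$. Theorem~\ref{thm:ineq} gives
\[
0\le\frac{\log t(H,U)}{e(H)}\le\int_{\{U\ge1\}}P(U)+\int_{\{U<1\}}\E\psi_b(U)\le\int\phi(U)\le0.
\]
Equality forces $U\ge1$ almost everywhere. Since $\phi>0$ on $(1,1/r]$, we get $U\equiv1$.

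\medskip\noindent
\emph{Case (b).} Here $r^\Delta\ge1/2$. By~\eqref{eq:eta} and $(1-U)_+\le(1-U^\Delta)_+$,
\[
\norm{U-1}_1\le(2\Delta+1)\eta\le\tfrac52\Delta\eta.
\]
In the notation of~\eqref{eq:rho} we have $\rho\le r^{-a}$, so the mean value theorem gives
\[
|\rho(x)^k-1|\le kr^{-(b-a)}\cdot ar^{-a}\int|U(x,y)-1|\,dy\le2\Delta\int|U(x,y)-1|\,dy.
\]
Thus $\int|\rho^k-1|\le5\Delta^2\eta$. Let $\nu=\Pr(D\ge2)>0$. The coefficient $\frac{b-a}{2ab}$ is at most $\frac12$, and it vanishes outside the event $b\ge2$, which has probability at most $2\nu$. By~\eqref{eq:comp} and~\eqref{eq:quad1},
\[
\int P(U)\ge-25\nu\Delta^4\eta^2.
\]
On the other hand, Lemma~\ref{lem:high} and Cauchy--Schwarz give $\int\Gamma(U)\ge30\nu\Delta^4\eta^2$. Now~\eqref{eq:split} forces $\eta=0$, and hence $U\equiv1$.

\medskip\noindent
\emph{Case (c).} Regular graphs are covered by~\cite[Theorem~1.1]{LZ}, and $\delta=1$ falls under (d). So let $2\le\delta<\Delta\le2\delta$. By case (a) we may assume $r^{\delta-1}>1/30$, and therefore $r^\delta\ge1/900$.

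If $M_\delta\ge1$, then $M_j\ge1$ for all $j\ge\delta$. In this situation~\eqref{eq:split} forces $M_\delta=M_\Delta=1$, so $U\equiv1$.

Suppose instead that $A:=1-M_\delta>0$. Since $\psi_a\ge\psi_\delta$, we have $1-M_a\le aA/\delta$. By~\eqref{eq:comp} and~\eqref{eq:quad2},
\begin{equation}\label{eq:loss}
\int P(U)\ge-\frac{\E(b-a)}{2\delta^2}A^2\ge-\frac{c_0}{2\delta}A^2.
\end{equation}
We now apply Lemma~\ref{lem:mid}. In its first alternative, \eqref{eq:eta} gives $A\le\int(1-U^\Delta)_+\le4\delta\eta$, and so
\[
\int\Gamma(U)\ge\frac\delta2\eta^2\ge\frac{A^2}{32\delta}.
\]
In its second alternative we use $M_{2\delta}\ge1$, which follows from~\eqref{eq:comp}, to get
\[
\int(U^\delta-1)(U^\delta-y_*)=M_{2\delta}-1+(1+y_*)A\ge A.
\]
Cauchy--Schwarz then gives $\int\Gamma(U)\ge c_1A^2/\delta$. With $c_0=\min\{c_1,1/32\}$, either bound together with~\eqref{eq:loss} contradicts~\eqref{eq:split}.

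\medskip\noindent
\emph{Case (d).} Here $Q(u)=\omega(u-1)^2$, where $\omega=\frac12\Pr(D=2)$. Write $\Pr(a=1,b=2)=4\omega\theta$. This probability is at most $2\Pr(D=2)$ and at most $2\Pr(D=1)$, which gives $\theta\le1$ and $1/\omega\ge2+2\theta$.

Suppose $U\not\equiv1$. Then $\mu:=1-\int U$ satisfies $1\ge\mu\ge\beta\int R(U)>0$. Let $s=\int(U-1)^2$. By~\eqref{eq:comp} and~\eqref{eq:quad2},
\begin{equation}\label{eq:loss2}
\int P(U)=\omega s-\mu\ge-\omega\theta\mu^2.
\end{equation}
In particular $s\ge\mu/\omega-\theta\mu^2\ge(2+\theta)\mu$. With $t_0=(2r-1)^2$, it follows that
\[
\int(2rU-1)^2-t_0=4r\big(rs+(1-2r)\mu\big)\ge4r\mu(1+r\theta).
\]
We use the functions $\Psi$ and $B$ of Lemma~\ref{lem:two}. The function $B$ is convex, and $B(t)\ge\frac12\Psi''(t_0)(t-t_0)^2$ for $t\ge t_0$ because $\Psi''$ is increasing. That lemma and Jensen's inequality therefore give
\[
\int\Gamma(U)\ge2\omega\mu^2(1+r\theta)^2\,\frac{\Psi''(t_0)}{\Psi'(t_0)}
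>\omega\mu^2\,\frac{(1+r\theta)^2}{(1+r)^2}\ge\omega\theta\mu^2.
\]
The last step is the inequality $(1-\sqrt\theta)(1-r\sqrt\theta)\ge0$. Together with~\eqref{eq:loss2}, this contradicts~\eqref{eq:split}.
\end{proof}

\section{Stars and complete bipartite graphs}\label{sec:stars}

\subsection{The first transition}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:bireg}}}]
Here $P=P_{a,b}$. Suppose first that $p<r$ and that $p\ge p_H(s)$ for all $s\le r$. We apply Lemma~\ref{lem:row} with $L=1/r$, $f=\phi$ and
\[
F(\sigma)=\phi\big(\max\{e^\sigma,p/r\}\big)\qquad(\sigma\le0).
\]
Extended by $F(\sigma)=\sigma$ for $\sigma\ge0$, this function is nondecreasing and $C^1$, since $\phi'(p/r)=0$, $\phi(1)=0$ and $\phi'(1)=1$. For $re^\sigma>p$, hypothesis~\eqref{eq:family} is condition~\eqref{eq:hub} for the pair $(p,re^\sigma)$. For $re^\sigma\le p$, it says that $\phi$ is minimized at $p/r$, which is true.

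If $U\le1/r$ and $t(H,U)\ge1$, then $\norm U_{b,a}\ge1$ by Lemma~\ref{lem:holder}, and so $\int\phi(U)\ge0$. Thus the constant $r$ is a minimizer, and $(p,r)$ is not symmetry breaking. Combined with Theorem~\ref{thm:main}(i), this proves the second assertion.

For the first assertion, choose $p'$ with $\sup_{s\le r}p_H(s)\le p'<p$, and let $\theta=h_p'(r)/h_{p'}'(r)\in(0,1)$. If $t(H,W)\ge r^{e(H)}$, then~\eqref{eq:bregman} and what we just proved for $p'$ give
\[
\int h_p(W)-h_p(r)=\theta\Big(\int h_{p'}(W)-h_{p'}(r)\Big)+(1-\theta)\int h_r(W)\ge(1-\theta)\int h_r(W).
\]
The right side is positive unless $W\equiv r$.
\end{proof}

\subsection{Failure of the hub condition}

At $r=1-1/k$ the function $\Gamma$ for a star can vanish to fourth order at $u=1$, and a perturbation with two large blocks then competes with hubs. Balanced blocks also appear at the corresponding density for regular graphs~\cite{LIKNY}, although there they do not move the boundary.

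\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:star}}}]
Let $H=K_{1,k}$, $\ell=k-1$ and $Q_k=\psi_k-\psi_1$, so that $Q=\frac12Q_k$. Choose $p$ so that $\beta=\frac12$. Then
\[
2\Gamma''(u)=\frac r{u(1-ru)}-\ell u^{k-2}.
\]
This is nonnegative and vanishes at $u=1$, because $u^{k-1}(1-ru)$ attains its maximum $1/k=r/\ell$ there. Hence $\Gamma\ge0$, and this fails for every smaller $\beta$. In other words, $p=p_H(r)$.

Let $\xi=1$ on $[0,\frac12]$ and $\xi=-1$ on $(\frac12,1]$, and for small $\eps>0$ put
\[
U(x,y)=1+m+\eps\big(\xi(x)+\xi(y)\big)-(\ell-1)\eps^2\xi(x)\xi(y).
\]
Its row averages are $\rho=1+m+\eps\xi$. Choose $m=-\frac\ell2\eps^2+O(\eps^4)$ so that $t(H,U)=\int\rho^k=1$. Then $\int Q_k(\rho)=-m$, and therefore
\[
\int\phi(U)=\frac12\int R(U)-\int Q_k(\rho).
\]
From $R''(1+z)=\ell/((1+z)(1-\ell z))$ and $Q_k''(1+z)=\ell(1+z)^{\ell-1}$ we obtain, up to $O(z^5)$,
\begin{align*}
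R(1+z)&=\tfrac\ell2z^2+\tfrac{\ell(\ell-1)}6z^3+\tfrac{\ell(\ell^2-\ell+1)}{12}z^4,\\
Q_k(1+z)&=\tfrac\ell2z^2+\tfrac{\ell(\ell-1)}6z^3+\tfrac{\ell(\ell-1)(\ell-2)}{24}z^4.
\end{align*}
Up to $O(\eps^5)$, the relevant moments are as follows.
\[
\begin{array}{c|ccc}
 &j=2&j=3&j=4\\\hline
\int(U-1)^j&m^2+2\eps^2+(\ell-1)^2\eps^4&6m\eps^2-6(\ell-1)\eps^4&8\eps^4\\
\int(\rho-1)^j&m^2+\eps^2&3m\eps^2&\eps^4
\end{array}
\]
Substituting,
\begin{align*}
\int\phi(U)&=\ell\eps^4\Big(-\frac{\ell^2}{16}-\frac{(\ell-1)^2}4+\frac{\ell^2-\ell+1}3-\frac{(\ell-1)(\ell-2)}{24}\Big)+O(\eps^5)\\
&=\frac{(k-1)^2(15-k)}{48}\,\eps^4+O(\eps^5).
\end{align*}
For $k\ge16$ and small $\eps$ this is negative, and it remains negative when $p$ is changed slightly. This proves Part~(i).

For Part~(ii), keep $p=p_H(r)$. Let $H_1$ consist of $k+1$ disjoint copies of $K_{1,k}$, and let $H_2$ consist of $K_{k+1}$ and $\binom{k+1}2$ disjoint edges. Each has $k+1$ vertices of degree $k$ and $k(k+1)$ of degree $1$, and each has the same polynomial $P$ as the star. The variational problem for $H_1$ is that of the star, so symmetry is broken.

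In $H_2$ every edge joins two vertices of equal degree. By~\eqref{eq:comp}, any competitor for $H_2$ satisfies
\[
0\ge\int\phi(U)\ge\int P(U)=\E\frac{M_D-1}D\ge\E\frac{\log M_D}D\ge0.
\]
Equality forces $M_1=M_k=1$, and so $U\equiv1$.
\end{proof}

\section{Open problems}\label{sec:open}

\subsubsection*{The intermediate range}
For a general graph we have not found the boundary at values of $r$ outside cases (a) and (b). We can only locate it within a factor of two in log-odds: symmetry holds whenever $h_p'(r)$ is less than half of the infimum in~\eqref{eq:pH}. Indeed, in that case $\phi(u)>u-1+2Q(u)\ge\E\psi_b(u)$ for $u\ne1$, while $\E\int\psi_b(U)\ge0$ for any competitor by~\eqref{eq:comp}. By Theorem~\ref{thm:star}, an exact answer must involve more than the degree sequence. It is unknown even for large stars.

\subsubsection*{Graphs for which hubs decide}
Is $p_H$ the whole boundary whenever $\Delta\le2\delta$? What is the smallest star for which it is not?

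\subsubsection*{The first transition}
Does Theorem~\ref{thm:bireg} hold for every graph? Our proof uses the fact that the same mixed norm is attached to all edges.

\appendix
\section{Estimates for the function $\Gamma$}

Throughout the appendix we assume that $\Gamma\ge0$, so that $\beta\ge Q(u)/R(u)$ for all $u\ne1$. We write $q=1-r$ and recall that
\[
\phi''(u)=\frac{\beta r}{u(1-ru)},\qquad Q''(u)=\E\big[(D-1)u^{D-2}\big].
\]
The functions $\Gamma$, $Q$ and $R$ vanish at $u=1$ together with their first derivatives.

\begin{lemma}\label{lem:low}
If $r\le1/10$ or $r^{d_*-1}\le1/30$, then $\phi>\E\psi_b$ on $[0,1)$.
\end{lemma}

\begin{proof}
We first show that $\phi''(1)>2K$. Suppose $r\le1/10$ and let $y=q/r\ge9$. Then $R(y)=(1-2r)\log y$ and $Q(y)\ge\frac K2(y-1)^2$, so
\[
\phi''(1)=\frac{\beta r}q\ge K\,\frac{y-1/y}{2\log y}\ge K\,\frac{80/9}{2\log9}>2K.
\]
Suppose instead that $w:=(d_*-1)z\ge\log30$, where $z=\log(1/r)$. For $u\ge1$ we have $Q''(u)\ge Ku^{d_*-2}$. Using also $e^z-e^t\ge(e^z-1)(1-t/z)$ on $[0,z]$, we get
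\[
Q(1/r)\ge K\int_0^z(e^z-e^t)e^{(d_*-1)t}\,dt\ge Kz(e^z-1)\,\frac{e^w-1-w}{w^2}.
\]
Since $R(1/r)=z$ and $\phi''(1)=\beta/(e^z-1)$, it follows that $\phi''(1)\ge K(e^w-1-w)/w^2>2K$.

Either hypothesis implies $r\le1-1/d_*$, so $u^{d_*-1}(1-ru)$ is increasing on $[0,1]$. For $0<u\le1$ we conclude that
\[
\phi''(u)\ge\phi''(1)u^{d_*-2}>2Ku^{d_*-2}\ge\E\big[(b-1)u^{b-2}\big]=\E\psi_b''(u).
\]
Here we used that $b=1$ or $b\ge d_*$, and that $\E(b-1)\le\E(a+b-2)=2K$. The functions $\phi$ and $\E\psi_b$ agree to first order at $1$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:high}
If $q\le(5\Delta)^{-5}$ and $\nu=\Pr(D\ge2)$, then $\Gamma(u)\ge30\nu\Delta^4(u-1)^2$ on $[1,1/r]$.
\end{lemma}

\begin{proof}
We have $Q(0)=\E(1-1/D)\ge\nu/2$ and $R(0)=\log(1/q)\le2q^{-1/5}$. As $r\ge1/2$, on $[1,1/r)$ this gives
\[
\phi''(u)\ge\phi''(1)\ge\frac\beta{2q}\ge\frac\nu8\,q^{-4/5}\ge\frac{625}8\,\nu\Delta^4.
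\]
On the same interval $Q''\le2\Delta\nu$, since $r^{-\Delta}\le2$. Hence $\Gamma''\ge60\nu\Delta^4$ there.
\end{proof}

\begin{lemma}\label{lem:mid}
There is an absolute constant $c_1>0$ such that, if $2\le\delta\le\Delta\le2\delta$ and $r^\delta\ge1/900$, then one of the following holds.
\begin{enumerate}[(1)]
\item $r^\Delta\ge1/2$, and $\Gamma(u)\ge\frac\delta2(u-1)^2$ on $[1,1/r]$.
\item For some $y_*>0$, we have $\Gamma(u)\ge\frac{c_1}\delta(u^\delta-1)^2(u^\delta-y_*)^2$ on $[0,1/r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c_2\in(0,\frac14]$ so small that $256\,x\log(2/x)\le\frac15$ for all $x\in(0,c_2]$.

Suppose first that $\delta q\le c_2$. Then $r^\Delta\ge1-\Delta q\ge\frac12$. Let $u_0=1-1/\delta$. On $[u_0,1]$ we have $Q''\ge(\delta-1)u_0^{2\delta}\ge\delta/32$, so $Q(u_0)\ge1/(64\delta)$. Since $1-ru_0\le2/\delta$, we also have $R(u_0)\le\frac2\delta\log\frac2{\delta q}$. Therefore, on $[1,1/r)$,
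\[
\phi''(u)\ge\frac\beta{2q}\ge\frac\delta{256\,\delta q\log(2/(\delta q))}\ge5\delta.
\]
As $Q''\le2\Delta\le4\delta$ on this interval, (1) holds.

Now suppose that $\delta q>c_2$. Decreasing $\beta$ only decreases $\Gamma$, so we may take $\beta$ to be the maximum of $Q/R$, a ratio that extends continuously to $[0,1/r]$. Let $u_*$ be a maximizer. It is not an endpoint, since $R'$ tends to $-\infty$ at $0$ and to $+\infty$ at $1/r$. If $u_*\ne1$, then $\Gamma$ has double zeros at $1$ and $u_*$. If $u_*=1$, then $\Gamma''(1)=0$, and $\Gamma\ge0$ forces $\Gamma'''(1)=0$. In both cases $\Gamma''(1)\ge0$ gives $\beta\ge Kq/r\ge c_2/2$.

Put
\[
y_*=u_*^\delta,\qquad\chi=(u^\delta-1)(u^\delta-y_*),\qquad\lambda=\frac{\beta r^{4\delta}}{52\delta},\qquad G=\Gamma-\lambda\chi^2.
\]
We claim that $G\ge0$, which gives (2) with $c_1=c_2/(104\cdot900^4)$. We use the usual sign-change argument for Chebyshev systems. Let $\partial=u\frac d{du}$ and $\cL=(\partial-\delta)(\partial-2\delta)\,\partial(\partial-1)$, so that
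\[
\cL u^j=j(j-1)(j-\delta)(j-2\delta)u^j.
\]
Since $\delta\le D\le2\delta$, we have $\cL Q\le0$. In $\chi^2$ only the powers $u^{3\delta}$ and $u^{4\delta}$ survive $\cL$, and the former has a negative coefficient. Hence $\cL\chi^2\le96\delta^4u^{4\delta}$.

Next, write $x=ru$ and $\mu=1/(1-x)$. From $\partial(\partial-1)R=\sum_{j\ge1}x^j=x\mu$ we get
\[
\cL R=x\mu\big(2\mu^2-(3\delta+1)\mu+2\delta^2\big)
\ge4\delta x^{4\delta}\Big(2\delta^2-\frac{(3\delta+1)^2}8\Big)\ge\frac{15}8\delta^3x^{4\delta}.
\]
As $15/8>96/52$, it follows that $\cL G>0$ on $(0,1/r)$. Define $\gamma$ by $\gamma(u^\delta)=u^{2-\delta}G''(u)$. Then $\cL G=\delta^2u^{3\delta}\gamma''(u^\delta)$, so $\gamma$ is strictly convex.

If $u_*=1$, then $G$ vanishes to fourth order at $1$, so $\gamma$ has a double zero. Thus $G''\ge0$, and $G\ge0$. Otherwise $G$ has two double zeros, and by Rolle's theorem $G''$ has two zeros $v_1<v_2$ strictly between them. By convexity of $\gamma$, the function $G$ is convex on $[0,v_1]$ and on $[v_2,1/r]$, and concave on $[v_1,v_2]$. Each outer interval contains a double zero, so $G\ge0$ on both. Concavity then gives $G\ge0$ on the middle interval as well.
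\end{proof}

Finally we treat $\Delta=2$, where $Q(u)=\omega(u-1)^2$ with $\omega=\frac12\Pr(D=2)$. Let
\[
\Psi(t)=\sum_{j\ge1}\frac{t^j}{2j(2j-1)},\qquad t_0=(2r-1)^2,\qquad B(t)=\Psi(t)-\Psi(t_0)-\Psi'(t_0)(t-t_0).
\]

\begin{lemma}\label{lem:two}
If $\Delta=2$, then the infimum in~\eqref{eq:pH} equals $\frac r{\omega(1-2r)}\log\frac{1-r}r$, read as $1/\omega$ when $r=1/2$. Moreover,
\[
\Gamma(u)\ge\frac{\omega\,B\big((2ru-1)^2\big)}{4r^2\Psi'(t_0)}
\qquad\text{and}\qquad
\frac{2\Psi''(t_0)}{\Psi'(t_0)}>\frac1{(1+r)^2}.
\]
\end{lemma}

For the path with $\ell$ edges we have $\omega=(\ell-1)/(2\ell)$, which yields~\eqref{eq:path}.

\begin{proof}
Since $h_{1/2}(x)=\Psi((2x-1)^2)$, identity~\eqref{eq:bregman} with $p=1/2$ gives
\[
h_r(x)=4\Psi'(t_0)(x-r)^2+B\big((2x-1)^2\big).
\]
The last term is nonnegative. It vanishes at $x=1-r$, and it is $O((x-r)^4)$ when $r=1/2$. Hence
\[
\inf_{x\ne r}\frac{h_r(x)}{(x-r)^2}=4\Psi'(t_0)=\frac1{1-2r}\log\frac{1-r}r,
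\]
which is the first claim. It follows that $\Gamma\ge0$ means $4\beta r^2\Psi'(t_0)\ge\omega$. Then $\Gamma(u)\ge\beta B((2ru-1)^2)$, which gives the second claim.

For the third, we have $2\Psi'(t)=\sum_{j\ge0}\frac{t^j}{2j+1}$ and $2\Psi''(t)=\sum_{j\ge0}\frac{(j+1)t^j}{2j+3}$. Comparing coefficients shows that $\Psi''(t)\ge\frac13(1+\frac45t)\Psi'(t)$. So it suffices to check that
\[
(1+r)^2\Big(1+\frac45(1-2r)^2\Big)>\frac32.
\]
For $r\ge1/4$ the first factor alone exceeds $3/2$. For $r\le1/4$ we have $(1+r)(1-2r)\ge1-\frac32r$, so the left side is at least $1+2r+\frac45(1-3r)\ge\frac{17}{10}$.
\end{proof}

\end{document}
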